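\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\title[Lipschitz density in the Heisenberg group]{Sobolev mappings: Lipschitz density in the Heisenberg group and a Lipschitz Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\def\vi{\varphi}
\def\lip{{\rm Lip\,}}
\def\dist{{\rm dist}}
\def\diam{{\rm diam\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Ex}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\avint}{-\!\!\!\!\!\!\int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{46E35, 53C17, 55Q70}
\sloppy

\begin{abstract}
Let $M$ be a compact manifold of dimension $n+1\geq 3$. We prove that
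Lipschitz mappings into the Heisenberg group $\Heis^n$ are dense in
$W^{1,p}(M,\Heis^n)$ if and only if $p\geq n+1$. This answers a question of
DeJarnette, Haj\l{}asz, Lukyanenko and Tyson. The proof rests on two theorems
valid in every complete, doubling, Lipschitz $(n-1)$-connected space. An
$L$-Lipschitz $n$-sphere whose current vanishes bounds a $CL$-Lipschitz ball,
and a $W^{1,p}$ mapping on $M$, $p>n$, whose distributional Jacobian vanishes is
a limit of Lipschitz mappings.
\end{abstract}

\maketitle

\section{Introduction}

Topology decides whether Sobolev mappings between compact manifolds
$W^{1,p}(M,N)$ can be approximated by smooth ones. There is no obstruction if
$p\geq\dim M$, \cite{SU}, and the obstructions for $p<\dim M$ were identified by
Bethuel \cite{Be2} and by Hang and Lin \cite{HL}. For mappings from $B^{n+1}$ to
$S^n$ and $n\leq p<n+1$ one even knows which mappings can be approximated. They
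are the ones with vanishing distributional Jacobian, \cite{Be1}, \cite{BCDH}.
Heinonen, Koskela, Shanmugalingam and Tyson \cite[Remark~6.9]{HKST} asked how
much of this theory survives if the target is a metric space $X$ and smooth
mappings are replaced by Lipschitz ones. Haj\l{}asz showed that the problem is
delicate. Density can be destroyed by a bi-Lipschitz change of the metric
\cite{H07}, and even by a change of the isometric embedding of $X$ into the
Banach space that provides the Sobolev norm \cite{H11}. Positive results were
obtained for Lipschitz neighborhood retracts \cite{H07}, for polyhedra
\cite{H09}, and for targets in which all spheres of dimension less than $\dim M$
have Lipschitz fillings with a linear bound \cite{HS}.

The basic target which is not covered by these results is the Heisenberg group
$\Heis^n$ with the Carnot--Carath\'eodory metric. At every point and at every
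scale it contains $n$-spheres that bound no Lipschitz ball. DeJarnette,
Haj\l{}asz, Lukyanenko and Tyson \cite{DHLT} studied the space
$W^{1,p}_\kappa(M,\Heis^n)$ defined by the Kuratowski embedding
$\kappa:\Heis^n\to\ell^\infty$. They proved that Lipschitz mappings are dense if
$\dim M\leq n$, and that they are not dense if $\dim M\geq n+1$ and
$n\leq p<n+1$. The target $S^n$ behaves in the same way. This led them to the
following problem, \cite[Question~1.4]{DHLT}, which for $S^n$ has a positive
answer in both ranges.

\medskip
\noindent
{\sc Question.}
{\em Let $p\geq n+1$ or $1\leq p<n$. Is $\lip(B^{n+1},\Heis^n)$ dense in
$W^{1,p}_\kappa(B^{n+1},\Heis^n)$?}
\medskip

Our main result answers the question for all $n\geq 2$. The analogy with the
sphere holds in the first range, including the critical exponent, and it fails
in the second one. All manifolds below are compact and Riemannian, with or
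without boundary.

\begin{theorem}
\label{T1}
Let $n\geq 2$, $\dim M=n+1$ and $1\leq p<\infty$. Then $\lip(M,\Heis^n)$ is
dense in $W^{1,p}_\kappa(M,\Heis^n)$ if and only if $p\geq n+1$. For $p\geq n+1$
density holds for every isometric embedding of $\Heis^n$. For $1\leq p<n+1$
density in $W^{1,p}_\kappa$ fails on every manifold of dimension at least $n+1$.
\end{theorem}

The positive part follows from a version of Bethuel's criterion for metric
targets. A space $X$ is {\em Lipschitz $(n-1)$-connected} if there is $C$ such
that every $L$-Lipschitz mapping $S^k\to X$, $0\leq k\leq n-1$, has a
$CL$-Lipschitz extension to the ball. We call $X$ {\em admissible} if it is
complete, doubling and Lipschitz $(n-1)$-connected. It is {\em purely
$(n+1)$-unrectifiable} if all Lipschitz images in $X$ of subsets of $\R^{n+1}$
have $\mathcal H^{n+1}$-measure zero. The group $\Heis^n$ is admissible,
\cite{Gr}, \cite{WY1}, and purely $(n+1)$-unrectifiable, \cite{AK1}, \cite{Ma}.

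For a Sobolev mapping $f$ into $X$, a bounded Borel function $a:X\to\R$ and a
Lipschitz mapping $\vi:X\to\R^n$ we consider the $n$-form
$$
f^*(a\,d\vi)=(a\circ f)\,d(\vi_1\circ f)\wedge\ldots\wedge d(\vi_n\circ f).
$$
If $\dim M=n+1$, we say that the {\em distributional Jacobian of $f$ vanishes}
if $\int_M d\zeta\wedge f^*(a\,d\vi)=0$ whenever $a$ is bounded and Lipschitz,
$\vi$ is Lipschitz, and $\zeta$ is a Lipschitz function compactly supported in a
coordinate ball in the interior of $M$.

\begin{theorem}
\label{T2}
Let $n\geq 2$, let $X$ be admissible, $\dim M=n+1$ and $n<p<\infty$. For
$f\in W^{1,p}(M,X)$ consider the following conditions.
\begin{enumerate}
\item[(a)] The distributional Jacobian of $f$ vanishes.
\item[(b)] There are $g_k\in\lip(M,X)$ such that $|\{f\neq g_k\}|\to 0$ and
$\Vert f-g_k\Vert_{1,p}\to 0$ for every isometric embedding of $X$.
\item[(c)] There are $g_k\in\lip(M,X)$ such that $g_k\to f$ in $L^p$ and
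$\sup_k\Vert\nabla g_k\Vert_p<\infty$.
\end{enumerate}
Then {\rm (a)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (c)}. If $X$ is purely
$(n+1)$-unrectifiable, the three conditions are equivalent, and for $p\geq n+1$
every $f$ satisfies them.
\end{theorem}

In particular we identify the closure of $\lip(M,\Heis^n)$ for $n<p<n+1$. In
contrast with the example in \cite{H11}, it does not depend on the embedding.

For the sphere such a criterion comes from Hopf's theorem that a mapping of
degree zero is null-homotopic. We need a substitute for it. The {\em current} of
a Lipschitz mapping $g:S^n\to X$ is the functional
$$
[g](a,\vi)=\int_{S^n}g^*(a\,d\vi),
$$
see \cite{AK2}. The next result is the heart of the paper.

\begin{theorem}
\label{T3}
Let $n\geq 2$ and let $X$ be admissible. Every $L$-Lipschitz mapping
$g:S^n\to X$ with $[g]=0$ has a $CL$-Lipschitz extension to $B^{n+1}$. Here $C$
depends only on $n$ and on the doubling and connectivity constants of $X$. If
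$X$ is purely $(n+1)$-unrectifiable, the condition $[g]=0$ is also necessary for
the existence of a Lipschitz extension.
\end{theorem}

The Lipschitz homotopy group $\pi_n^{\rm Lip}(\Heis^n)$ was known to be
uncountably generated \cite{DHLT}. Theorem~\ref{T3} shows that for $n\geq 2$ the
current is a complete invariant of its elements. In particular the group is
torsion free, and any Lipschitz null-homotopy of an $n$-sphere can be replaced
by one with a linear bound.

For finite complexes Theorem~\ref{T3} is due to Chambers, Dotterrer, Manin and
Weinberger \cite{CDMW}, and we use their result. Currents were compared with
Lipschitz chains, under an assumption of local Lipschitz contractibility, in
\cite{RS}. Vikman and Wenger \cite{VW} pass from Lipschitz chains to Lipschitz
balls with control of the volume. In our situation no chain bounded by $g$ is
given. The sheets of $g$ may cancel along Cantor sets, and $g$ cannot be put in
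general position, because nearby $n$-spheres in $\Heis^n$ need not be homotopic.
We decompose $g$ into many small spheres whose currents are again exactly zero,
and we iterate, as in the constructions of Kaufman \cite{Ka} and of Wenger and
Young \cite{WY2}.

Let us indicate the limits of the results. Theorem~\ref{T3} is false for $n=1$,
as a commutator in a figure eight shows, and we do not consider that case. The
positive part of Theorem~\ref{T1} does not extend to all higher dimensional
domains, since density fails for $\Heis^2$ if $\dim M\geq 4$ and $3\leq p<4$,
\cite{HST}. For $p<n$ we construct a mapping which differs from every Lipschitz
mapping almost everywhere on a fixed set of positive measure. This excludes
approximation in $W^{1,p}_\kappa$ by the mechanism discovered in \cite{H11}, but
we make no claim about other embeddings in this range.

Section~\ref{SM} contains background material and the construction of a random
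retraction onto $X$. In Section~\ref{CS} we represent the current of a Sobolev
sphere by a Lipschitz sphere. Theorems~\ref{T3}, \ref{T2} and~\ref{T1} are
proved in Sections~\ref{P3}, \ref{P2} and~\ref{P1} respectively.

\section{Sobolev mappings into metric spaces}
\label{SM}

From now on $n\geq 2$, the space $X$ is admissible, and we fix exponents
$$
n<q_0<q<q_1<n+1.
$$
Positive constants $C$, $c$ may depend on $n$, on the exponents, on the domain
manifold, and on the doubling and connectivity constants of $X$. They do not
change if the metric of $X$ is multiplied by a constant. By $\M$ we denote the
non-centered maximal operator.

Let $X$ be isometrically embedded into the dual of a separable Banach space.
Only such embeddings are considered. A mapping $f\in L^p(M,X)$ belongs to
$W^{1,p}(M,X)$ if, in local coordinates, it is absolutely continuous on almost
all lines and the norms of its $w^*$-partial derivatives are in $L^p$. These
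derivatives define $|\nabla f|$ and $\Vert\cdot\Vert_{1,p}$, see \cite{H11} and
\cite{CE}. Up to a constant factor, $|\nabla f|$ is independent of the
embedding, and $\nabla f=\nabla g$ a.e.\ on $\{f=g\}$. For $p>1$ we have
$f\in W^{1,p}$ if and only if there is $w\in L^p$ such that
\begin{equation}
\label{pt}
d(f(x),f(y))\leq |x-y|\,(w(x)+w(y))
\end{equation}
outside a null set, and the infimum of $\Vert w\Vert_p$ is comparable to
$\Vert\nabla f\Vert_p$, see \cite{H96}, \cite{HKST}. A $W^{1,q}$ mapping on a
domain of dimension at most $n$ is identified with its continuous
representative, which satisfies Morrey's inequality.

The current $[F]$ is defined by the formula from the introduction for every
$W^{1,q}$ mapping $F$ on an oriented $n$-dimensional domain, provided
$|\nabla F|\in L^n$. It is a finite measure in the variable $a$, so it is
determined by its values on bounded Lipschitz functions $a$. We will often use
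that the forms $F^*(a\,d\vi)$ and $G^*(a\,d\vi)$ agree a.e.\ on $\{F=G\}$. We
also use the change of variables formula with degree. In particular, let $Y$ be
a finite $n$-dimensional simplicial complex, let $\alpha\in W^{1,q}(S^n,Y)$, and
let $z$ be the integral simplicial cycle homologous to $\alpha$. Then
\begin{equation}
\label{deg}
[F\circ\alpha]=\sum_\tau z(\tau)[F|_\tau]
\quad\mbox{for every Lipschitz mapping $F$ on $Y$.}
\end{equation}

\begin{lemma}
\label{push}
Let $\sigma_i:S^n\to X$ be finitely many Lipschitz mappings with
$\sum_i[\sigma_i]=0$. Let $A_1,A_2,\ldots\subset X$ be Borel sets whose union
contains $\sigma_i(x)$ for all $i$ and a.e.\ $x$. If a mapping $u$ into a metric
space is Lipschitz on each $A_l$ and $u\circ\sigma_i\in W^{1,q}$ for all $i$,
then $\sum_i[u\circ\sigma_i]=0$.
\end{lemma}
{\em Proof.}
We may assume that the sets are disjoint. Extend $\vi\circ u|_{A_l}$ to a
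Lipschitz mapping $\vi^l:X\to\R^n$. Then
$[u\circ\sigma_i](a,\vi)=\sum_l[\sigma_i](\chi_{A_l}\,a\circ u,\vi^l)$, and it
remains to sum over $i$.
\hfill $\Box$

\medskip

Let $\K$ be the set of probability measures on $X$ supported on at most $n+1$
points, with the $\ell^1$ metric. This is the $n$-skeleton of the simplex with
the vertex set $X$.

\begin{lemma}
\label{bar}
There is $\theta:\K\to X$ such that $\theta(\delta_y)=y$ and
$$
d(\theta(\mu),\theta(\mu'))\leq
C\,\diam({\rm supp}\,\mu\cup{\rm supp}\,\mu')\,\Vert\mu-\mu'\Vert .
$$
\end{lemma}
{\em Proof.}
By induction on the dimension we define $\theta$ so that it is
$C\diam A$-Lipschitz on the simplex spanned by $A$, for each set $A$ of at most
$n+1$ points. If $\mu$ and $\mu'$ have disjoint supports, then
$\Vert\mu-\mu'\Vert=2$ and the estimate follows by passing through vertices.
Otherwise we pass through the normalization of $\min(\mu,\mu')$. It lies in both
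simplices, and its distance to $\mu$ and to $\mu'$ is at most
$\Vert\mu-\mu'\Vert$.
\hfill $\Box$

\medskip

Let $E=\ell^\infty\times\R$ with the maximum norm $|\cdot|$. We regard $X$ as a
subset of $\ell^\infty\times\{0\}$. In general there is no Lipschitz retraction
of $E$ onto $X$, but there is a random retraction which is Lipschitz on average.
The construction combines a Whitney covering, as in \cite{LS}, with the
averaging of singular projections from \cite{FF} and \cite{HaL}.

\begin{lemma}
\label{ret}
Let $P\subset X$ be finite and nonempty. There are random Borel mappings
$\beta:E\setminus X\to\K$ and $\omega:E\to[1,\infty]$ with the following
properties, where $R=\theta\circ\beta$ on $E\setminus X$ and $R={\rm id}$ on
$X$.
\begin{enumerate}
\item[(a)] $\omega=1$ on $X$, and $\Ex\,\omega(z)^{q_1}\leq C$ for all $z\in E$.
\item[(b)] The atoms of $\beta(z)$ lie within distance $C\,\dist(z,X)$ of $z$,
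and
$$
\Vert\beta(z)-\beta(z')\Vert\leq\omega(z)\,\frac{|z-z'|}{\dist(z,X)}
\quad\mbox{for $z,z'\notin X$.}
$$
\item[(c)] $|R(z)-R(z')|\leq C\omega(z)|z-z'|$ for all $z,z'\in E$.
\item[(d)] If $x\in X\setminus P$ and $z=(x,\dist(x,P))$, then the atoms of
$\beta(z)$ belong to $P$.
\end{enumerate}
\end{lemma}
{\em Proof.}
For $k\in\mathbb Z$ let $N_k$ be a maximal $2^k$-separated subset of $X$. For
each pair $v=(k,x)$ with $x\in N_k$ put
$$
\phi_v(z)=\min\big\{(4-2^{-k}|z-x|)_+,\ (2^{1-k}\dist(z,X)-1)_+\big\}.
$$
If $\phi_v(z)>0$, then
\begin{equation}
\label{act}
2^{k-1}<\dist(z,X)\leq|z-x|<2^{k+2}.
\end{equation}
Hence at each $z\notin X$ at most $C$ of these functions are positive. At least
one of them is not less than $1$, as we see by taking
$2^k\leq\dist(z,X)<2^{k+1}$. Let $y_v$ be a point of $P$ within distance
$2^{k+3}$ of $x$ if there is one, and let $y_v=x$ otherwise.

Let $\xi_v$ be independent and uniformly distributed in $[1,2]$. Denote by
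$m(z)$ the $(n+2)$-nd largest of the numbers $\xi_v\phi_v(z)$, and put
$$
b_v(z)=(\xi_v\phi_v(z)-m(z))_+,\qquad \Gamma(z)=\sum_v b_v(z),\qquad
\beta(z)=\sum_v\frac{b_v(z)}{\Gamma(z)}\,\delta_{y_v}.
$$
At most $n+1$ of the numbers $b_v(z)$ are positive, so $\beta(z)\in\K$. If
$\Gamma(z)=0$, we let $\beta(z)=\delta_{y_v}$ for the first $v$, in a fixed
enumeration, with $\phi_v(z)>0$. Now (\ref{act}) gives (d) and the first part of
(b).

Put $\omega=C_0/\Gamma$ on $E\setminus X$ with a large constant $C_0$. Since
$\Gamma\leq C$, we may assume that $\omega\geq 4$ there. Then the inequality in
(b) is trivial if $|z-z'|\geq\dist(z,X)/2$. Otherwise
$\sum_v|b_v(z)-b_v(z')|\leq C|z-z'|/\dist(z,X)$, and the inequality follows from
$$
\Vert\beta(z)-\beta(z')\Vert\leq\frac{2}{\Gamma(z)}\sum_v|b_v(z)-b_v(z')|.
$$
If $|z-z'|<\dist(z,X)/2$, then (c) follows from (b) and Lemma~\ref{bar}. In the
opposite case it follows from $|R(z)-z|\leq C\,\dist(z,X)$, applied to $z$ and
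$z'$.

Finally, if $\Gamma(z)<t\leq 1/2$, then $n+2$ of the numbers $\xi_v\phi_v(z)$
exceed $1/2$ and differ from each other by less than $t$. For these indices
$\phi_v(z)\geq 1/4$, so the numbers are independent random variables with
densities at most $4$. There are at most $C$ choices of the indices. Thus the
event has probability at most $Ct^{n+1}$, and (a) follows because $q_1<n+1$.
\hfill $\Box$

\medskip

The choice of $P$ will matter only in Section~\ref{P3}.

\begin{corollary}
\label{comp}
If $S$ is a compact manifold of any dimension and $u\in W^{1,q}(S,E)$, then
almost surely $R\circ u\in W^{1,q}(S,X)$, and
\begin{equation}
\label{avg}
\Ex\,\Vert\nabla(R\circ u)\Vert_q^{q_1}\leq C\Vert\nabla u\Vert_q^{q_1}.
\end{equation}
If $\dim S\leq n$, then $|R\circ u(x)-y|\leq C|u(x)-y|$ for all $x\in S$,
$y\in X$. Every $F\in W^{1,q}(S^k,X)$, $1\leq k\leq n-1$, has an extension
$G\in W^{1,q}(B^{k+1},X)$ with
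$\Vert\nabla G\Vert_q\leq C\Vert\nabla F\Vert_q$.
\end{corollary}
{\em Proof.}
In (c) we can use the smaller of the numbers $\omega(z)$, $\omega(z')$. So if
$u$ satisfies (\ref{pt}) with $w$, then $R\circ u$ satisfies it with
$C(\omega\circ u)w$. Now (\ref{avg}) follows from (a) and Minkowski's integral
inequality with the exponent $q_1/q$. The second claim is (c) with $z=y$, and it
passes to the continuous representative. For the last claim, extend $F$ to a
mapping into $E$ by coning to one of its values, and compose with a suitable
realization of $R$.
\hfill $\Box$

\section{Currents of Sobolev spheres}
\label{CS}

Composition with $R$ turns Lipschitz mappings into Sobolev mappings. At the
level of currents we can go back.

\begin{proposition}
\label{rep}
Let $F\in W^{1,q}(S^n,X)$, $y\in X$ and
$s\geq\Vert\nabla F\Vert_q+\dist(y,F(S^n))$. Then there is a $Cs$-Lipschitz
mapping $G:\R^n\to X$, equal to $y$ outside the unit ball, such that $[G]=[F]$.
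\end{proposition}

By a {\em bubble of size $s$ based at $y$} we mean a mapping
$F\in W^{1,q}_{\rm loc}(\R^n,X)$ which equals $y$ outside the unit ball and
satisfies $\Vert\nabla F\Vert_q\leq s$. The current in the proposition is the
current of a bubble of size $Cs$ based at $y$. Indeed, wrap the ball $B(0,1/2)$
once around $S^n$ by a Lipschitz mapping that collapses the boundary, and
compose with a rotation and with $F$. On average over rotations the $L^q$ norm
of the gradient is at most $Cs$. In the remaining annulus move radially along a
curve to $y$. So it suffices to consider bubbles.

We will use an elementary packing fact. Cubes whose sides are powers of $2$ can
be placed without overlap in a family of congruent dyadic cubes, provided that
none of them is larger than these and that their total volume is not larger. One
simply places them in the order of decreasing size.

\begin{lemma}
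\label{step}
There is a constant $K$ with the following property. If $F$ is a bubble of size
$s>0$ based at $y$, then there are a $K$-Lipschitz mapping $G:\R^n\to X$, at
most countably many bubbles $F_v$ of sizes $s_v$ based at points $y_v$, and
balls $D_v$ of radii $5s_v$, such that the balls $2D_v$ are disjoint and
contained in $B(0,5s)$, and
$$
G=y\ \mbox{outside $B(0,5s)$},\qquad G=y_v\ \mbox{on $D_v$},\qquad
[F]=[G]+\sum_v[F_v].
$$
\end{lemma}
{\em Proof.}
By scaling we may assume that $s=1$. We will choose a large number $\Lambda$ and
then a large power $N$ of $2$. The constants $C$, $c$ do not depend on them. Let
$$
w=(\M|\nabla F|^q)^{1/q},\qquad \Omega=\{w>\Lambda\}.
$$
Then $\Omega\subset B(0,2)$ and $|\Omega|\leq C\Lambda^{-q}$. By Morrey's
inequality $d(F(x),F(x'))\leq C\Lambda|x-x'|$ whenever $x\notin\Omega$. If
$\Omega$ is empty, we take $G=F$.

Let $Q_i$ be the dyadic Whitney cubes of $\Omega$, with centers $c_i$ and sides
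$r_i$. Cut each of them into $N^n$ equal cubes. Denote all the small cubes by
$S_v$, their centers by $x_v$ and their diameters by $\ell_v$. Put
$B_v=B(x_v,\ell_v)\subset\Omega$ and $\lambda_v=\inf_{B_v}w\geq\Lambda$. By the
theorem of Coifman and Rochberg \cite{CR},
$$
\avint_B w^{q_0}\leq C\inf_B w^{q_0}\quad\mbox{for every ball $B$.}
$$
Hence $\lambda_v\leq C\lambda_{v'}$ if $B_v$ meets $B_{v'}$. Since a fixed
multiple of $Q_i$ meets the complement of $\Omega$, we also get
$\sum_{S_v\subset Q_i}\lambda_v^{q_0}\ell_v^n\leq C\Lambda^{q_0}r_i^n$.
Therefore, for $S_v\subset Q_i$,
\begin{equation}
\label{sizes}
\frac{r_i}{N}\leq\lambda_v\ell_v\leq C\Lambda N^{n/q_0-1}r_i,
\qquad
\sum_{S_v\subset Q_i}(\lambda_v\ell_v)^n\leq C\Lambda^nr_i^n.
\end{equation}

We first remove bubbles from $F$ until a Lipschitz mapping remains. Triangulate
$\Omega$ by dividing each $S_v$ into at most $C$ simplices of finitely many
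shapes. Let $H=F$ outside $\Omega$. On a simplex with vertices $p_k$ let
$H(\sum t_kp_k)=\theta(\sum t_k\delta_{F(p_k)})$. The average of $|\nabla F|^q$
over any ball containing $B_v$ is at most $\lambda_v^q$. So Morrey's inequality
and Lemma~\ref{bar} show that on $B_v$ the mapping $H$ is
$C\lambda_v$-Lipschitz and $d(F,H)\leq C\lambda_v\ell_v$. It follows from
(\ref{sizes}) that $H$ is $C\Lambda N$-Lipschitz on $\R^n$.

Color the balls $B_v$ with $C$ colors so that balls of the same color are
disjoint. Let $\psi_v$ be a $C/\ell_v$-Lipschitz cut-off function equal to $1$
on $S_v$ and supported in $\frac34B_v$. Put $F^0=F$. Define $F^k$ on $\Omega$ by
replacing $F^{k-1}$, in each ball $B_v$ of the $k$th color, with
$$
R_v\circ\big((1-\psi_v)F^{k-1}+\psi_vH\big),
$$
where $R_v$ is a realization of $R$ chosen for this ball by means of
(\ref{avg}). By induction and Corollary~\ref{comp}, for all $k$ and $v$,
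$$
\avint_{B_v}|\nabla F^k|^q\leq C\lambda_v^q,\qquad
d(F^k,H)\leq C\lambda_v\ell_v\ \mbox{on $B_v$.}
$$
At a point where $F^{k-1}=H$ we also have $F^k=H$, so the last mapping equals
$H$. If $B_v$ has the $k$th color, then $F^{k-1}$ and $F^k$ agree near
$\partial B_v$. Together they define a $W^{1,q}$ mapping on the double of $B_v$,
which is a sphere. Hence $[F^{k-1}|_{B_v}]-[F^k|_{B_v}]$ is the current of a
bubble $F_v$ of size $s_v=C\lambda_v\ell_v$ based at $y_v=H(x_v)$. Summing up we
obtain
$$
[F]=[H]+\sum_v[F_v],
$$
and the series converges absolutely by (\ref{sizes}).

It remains to make room for the bubbles in the domain of $H$. We use optimal
transport, together with Minty's observation \cite{Mi} that adding the identity
to a monotone mapping expands distances. By Brenier's theorem \cite{Br} there is
a gradient $T$ of a convex function that carries the normalized Lebesgue measure
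on $B(0,1)$ to $|\Omega|^{-1}\sum_ir_i^n\delta_{c_i}$. The sets
$A_i=c_i+T^{-1}(c_i)\subset B(0,3)$ satisfy $|A_i|\geq c\Lambda^qr_i^n$. Since
$T$ is monotone, $(z-z')\cdot(c_i-c_j)\geq|c_i-c_j|^2$ for $z\in A_i$,
$z'\in A_j$. Thus
$$
\dist(A_i,A_j)\geq|c_i-c_j|\geq(r_i+r_j)/2\quad\mbox{for $i\neq j$.}
$$
Let $U_i\subset B(0,4)$ be the $r_i/4$-neighborhood of $A_i$. Then
$\dist(U_i,U_j)\geq|c_i-c_j|/2$. A maximal $r_i/2$-separated subset of $A_i$ has
at least $c\Lambda^q$ points, so $U_i$ contains that many disjoint balls of
radius $r_i/4$.

Choose $\Lambda$ so that $\Lambda^{q-n}$ is large, and then $N$ so that
$\Lambda N^{n/q_0-1}$ is small. By (\ref{sizes}) and the packing fact we can
place disjoint balls $2D_v$ of radii $10s_v$ in $U_i$, one for each
$S_v\subset Q_i$. Put $\Phi=x_v$ on $D_v$ and $\Phi={\rm id}$ outside $B(0,5)$.
Two balls $D_v$ in the same $U_i$ are at least $r_i/N$ apart. Together with the
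estimate for $\dist(U_i,U_j)$ this shows that $\Phi$ is $CN$-Lipschitz. Extend
it to a $CN$-Lipschitz mapping of $\R^n$ into itself. It has degree one, so
$G=H\circ\Phi$ satisfies $[G]=[H]$ and has all the required properties.
\hfill $\Box$

\medskip

{\em Proof of Proposition~\ref{rep}.}
Apply the lemma to the bubble $F$ and call the resulting mapping $G_1$. Apply it
to each $F_v$, and on $D_v$ replace $G_1$ by a translate of the mapping
obtained. This gives $G_2$, and we continue in the same way. All the mappings
$G_k$ are $K$-Lipschitz. The balls of the $k$th generation have radii at most
$C2^{-k}s$ and total volume at most $C2^{-kn}s^n$. Hence $G_k$ converges
uniformly to a $K$-Lipschitz mapping $G$, which agrees with $G_k$ outside these
balls, and so $[G_k]\to[G]$. The difference $[F]-[G_k]$ is the sum of the
currents of the bubbles of the $k$th generation, and its value at $(a,\vi)$ is
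at most $C(a,\vi)2^{-kn}s^n$. Thus $[G]=[F]$, and it remains to rescale the
domain.
\hfill $\Box$

\section{Proof of Theorem~\ref{T3}}
\label{P3}

Let $X$ be purely $(n+1)$-unrectifiable and let $G$ be a Lipschitz extension of
$g$. For Lipschitz $a$ and $\vi$ the image of $(a,\vi)\circ G$ is a null set in
$\R^{n+1}$. So the Jacobian of this mapping vanishes a.e., and $[g]=0$ by
Stokes' theorem. The main assertion is a consequence of the following lemma.

\begin{lemma}
\label{holes}
There is a constant $K$ with the following property. If $g:S^n\to X$ is
$1$-Lipschitz and $[g]=0$, then there are finitely many open balls
$B_j\subset B(0,1/2)\subset\R^{n+1}$ with disjoint closures, and a $K$-Lipschitz
extension of $g$ to $\overline{B}{}^{n+1}\setminus\bigcup_jB_j$ whose
restriction to each $\partial B_j$ is $1$-Lipschitz and has zero current.
\end{lemma}

Indeed, we may assume that $L=1$. By scaling, the lemma applies in each $B_j$,
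then in each of the new balls, and so on. At every stage the mapping is
$K$-Lipschitz, as one sees by cutting a segment at the points where it leaves
and enters the balls that contain its endpoints. The radii tend to zero, so we
obtain a $K$-Lipschitz mapping on a dense subset of the ball. It extends to the
whole ball because $X$ is complete.

The rest of the section is devoted to Lemma~\ref{holes}. Fix $x_0\in g(S^n)$ and
let $Z$ be the closed ball in $X$ of radius $3$ centered at $x_0$. It is
compact. There will be two small parameters $\eta$ and $\eps$, which will be
fixed at the end, independently of $g$. A quantity is {\em controlled} if it is
bounded in terms of $\eta$, $\eps$ and the data on which $C$ may depend. A
mapping into $X$ is controlled if its Lipschitz constant and its maximal
distance to $x_0$ are controlled. The constants $C$ do not depend on $\eta$ or
$\eps$.

By a {\em sphere} we mean a Lipschitz mapping $S^n\to X$. Identifying $S^n$
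radially with the boundary of a regular simplex, we view a sphere as a singular
cycle. For two formal sums, with signs, of a controlled number of controlled
spheres we write $\Sigma\equiv\Sigma'$ if they have the same current and
$\Sigma-\Sigma'$ is the boundary of a sum, with signs, of a controlled number of
controlled singular simplices. A controlled number of such relations can be
added together.

\begin{lemma}
\label{alg}
{\rm (a)} Let $Y$ be an $n$-dimensional simplicial complex with a controlled
number of vertices and let $F:Y\to X$ be controlled. Let $\alpha_i:S^n\to Y$ be
a controlled number of mappings with controlled Lipschitz constants. If
$\sum\pm\alpha_i=0$ in $H_n(Y)$, then $\sum\pm F\circ\alpha_i\equiv 0$.

{\rm (b)} Let $\sigma_1,\ldots,\sigma_l$ be a controlled number of controlled
spheres, $y\in Z$ and $s_i\geq\lip(\sigma_i)+\dist(y,\sigma_i(S^n))$. Then there
is a sphere $h\equiv\sum\pm\sigma_i$, for any given signs, with
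$\lip(h)\leq C(\sum s_i^n)^{1/n}$.

{\rm (c)} There is $\delta=\delta(n)>0$ such that if $g\equiv h_1+\ldots+h_l$,
where $[h_j]=0$ and $\sum\lip(h_j)^{n+1}\leq\delta$, then the conclusion of
Lemma~\ref{holes} holds for $g$ with a controlled $K$.
\end{lemma}
{\em Proof.}
(a) The currents add up to zero by (\ref{deg}). A linear homotopy joins
$\alpha_i$ to a mapping that is simplicial on a controlled subdivision of $S^n$.
This leaves a controlled number of possible complexes and families of mappings.
For each of them we fix a Lipschitz singular chain in $Y$ that realizes the
homology, and we compose it with $F$.

(b) We may take the least possible $s_i$ and then increase them so that
$s_i^n\geq(2l)^{-1}\sum s_k^n$, which at most doubles the sum. By the packing
fact, $S^n$ contains disjoint caps of radii $cs_i(\sum s_k^n)^{-1/n}$. Let $h=y$
outside the caps. In the $i$th cap let $h$ move radially from $y$ to
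$\sigma_i(S^n)$ along a curve of length at most $Cs_i$ and then wrap around
$\sigma_i$ with the prescribed orientation. Apply (a) to the complex consisting
of $l$ spheres joined by edges to a common vertex.

(c) Round the numbers $\max\{\lip(h_j),(\delta/l)^{1/(n+1)}\}$ up to powers
$\rho_j$ of $2$. If $\delta$ is small, we can place non-overlapping dyadic cubes
of sides $4\rho_j$ in $B(0,1/2)$. Let $B_j$ be the concentric balls of radii
$\rho_j$. The number of possible configurations is controlled, and $h_j$,
transplanted to $\partial B_j$, is $1$-Lipschitz.

The singular simplices occurring in the relation $g\equiv\sum h_j$, together
with all their faces, are the cells of a $\Delta$-complex $Y$ with a controlled
number of cells. It comes with a tautological controlled mapping $F:Y\to X$. The
spheres $g$, $h_j$ lift to $Y$, and the lifts satisfy the same relation in
$H_n(Y)$. Let $Y'$ be $Y$ with a cone attached along the $(n-1)$-skeleton. The
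new cells have dimension at most $n$, so $F$ has a controlled extension to $Y'$.
Since $Y'$ is $(n-1)$-connected and $n\geq 2$, the relation holds in $\pi_n(Y')$
by the Hurewicz theorem. Hence the lifts extend to a continuous mapping of
$\overline{B}{}^{n+1}\setminus\bigcup B_j$ into $Y'$. It can be taken to be
Lipschitz, because $Y'$ is a finite polyhedron. The number of possible
complexes, lifts and configurations is controlled, so the Lipschitz constant is
controlled as well. Now compose with $F$.
\hfill $\Box$

\medskip

We also have to handle polyhedral cycles whose multiplicities are not
controlled. Let $P\subset Z$ be a set of controlled cardinality. For an integral
chain $z$ in the simplex with the vertex set $P$ put
$$
\Vert z\Vert=\sum_\tau|z(\tau)|(\diam\tau)^n,
$$
where $\diam\tau$ is the diameter in $X$ of the set of vertices of $\tau$. Fix
mappings $D_k:S^n\to S^n$ of degree $k$ with $\lip(D_k)\leq C|k|^{1/n}$, and fix
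orientations of all simplices. To an $(n+1)$-chain $b$ we assign the formal sum
$$
\Theta(b)=\sum_{b(\tau)\neq 0}\theta|_{\partial\tau}\circ D_{b(\tau)}.
$$
Its terms are $C\Vert b\Vert^{1/n}$-Lipschitz spheres. By (\ref{deg}) its
current equals $\sum_\tau\partial b(\tau)[\theta|_\tau]$.

\begin{lemma}
\label{poly}
{\rm (a)} A cycle $z$ of positive dimension that involves $l$ vertices is the
boundary of a chain $b$ on the same vertices with
$\Vert b\Vert\leq C(l)\Vert z\Vert$.

{\rm (b)} Let $b_i$ be a controlled number of $(n+1)$-chains with controlled
norms $\Vert b_i\Vert$. If $\sum\partial b_i=0$, then $\sum\Theta(b_i)\equiv 0$.
\end{lemma}
{\em Proof.}
(a) Let $y,y'$ be a closest pair of the vertices and let $z'$ be the image of
$z$ under the simplicial mapping that moves $y'$ to $y$. Then
$z-z'=\partial b'$, where $b'$ is the cone with apex $y$ over the part of $z$
formed by the simplices that contain $y'$ but not $y$. Adding $y$ to such a
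simplex at most doubles its diameter. Hence
$\Vert z'\Vert,\Vert b'\Vert\leq 2^n\Vert z\Vert$, and we use induction on $l$.

(b) We need the following special case of \cite[Theorem~B]{CDMW}. If a finite
complex $Y$ is homotopy equivalent to a wedge of $n$-spheres, $n\geq 2$, and
$L\geq 1$, then every null-homotopic $L$-Lipschitz mapping $S^n\to Y$ has a
$C(Y)L$-Lipschitz null-homotopy.

By (a), $\sum b_i=\partial e$ for an $(n+2)$-chain $e$ of controlled norm. We
claim that $\Theta(e(\upsilon)\partial\upsilon)\equiv 0$ for every
$(n+2)$-simplex $\upsilon$. We also claim that for every $(n+1)$-simplex $\tau$
the sum of those terms of
$$
\sum_i\Theta(b_i)-\sum_\upsilon\Theta(e(\upsilon)\partial\upsilon)
$$
that belong to $\tau$ is $\equiv 0$. Adding these relations gives (b).

In both cases we have a sum $\sum\pm\theta\circ\alpha_k$ with a controlled
number of terms. The $\alpha_k$ map $S^n$ into the $n$-skeleton $Y$ of a single
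simplex, $\upsilon$ or $\tau$, and $\sum\pm\alpha_k=0$ in $H_n(Y)$. Multiply the
metric of $Y$ by the diameter of that simplex. Then $\theta$ is $C$-Lipschitz on
$Y$, and by the definition of the norm the Lipschitz constants of the $\alpha_k$
are controlled. The construction in Lemma~\ref{alg}(b), carried out in $Y$,
replaces the sum by a single mapping $S^n\to Y$. It is null-homotopic by the
Hurewicz theorem, so by the result just quoted it has a null-homotopy with a
controlled Lipschitz constant. Composing with $\theta$ we obtain both claims.
\hfill $\Box$

\medskip

{\em Proof of Lemma~\ref{holes}.}
We will find spheres as in Lemma~\ref{alg}(c).

\smallskip
{\em Step 1. Small spheres.}
Let $P_0$ be a maximal $\eps$-separated subset of $Z$. Let $Y$ be the complex
whose simplices are the subsets of $P_0$ of diameter at most $4\eps$, each with
the standard metric. Its dimension is at most $C$. Normalizing the measure
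$\sum_{y\in P_0}(2\eps-d(x,y))_+\delta_y$ we obtain a $C/\eps$-Lipschitz mapping
$\Psi:Z\to Y$.

Triangulate $S^n$ by at most $C\eps^{-n}$ simplices that are uniformly
bi-Lipschitz to regular simplices of side $c\eps$. Let $\gamma:S^n\to Y$ be the
simplicial mapping that sends a vertex $v$ to a heaviest atom of $\Psi(g(v))$.
If $c$ is small, the support of $\gamma(x)$ is contained in that of
$\Psi(g(x))$. The linear homotopy from $\Psi\circ g$ to $\gamma$ is therefore an
integral current in $Y$ of mass at most $C\eps^{-n}$. Since $[\Psi\circ g]=0$,
its boundary is the simplicial cycle $[\gamma]$. By the deformation theorem, an
integral current in $Y$ with simplicial boundary has the same boundary as an
integral simplicial chain of at most $C$ times its mass, see \cite{FF} and
\cite[Appendix]{BWY}. Thus $[\gamma]=\partial b$ with
$\sum|b(\tau)|\leq C\eps^{-n}$. By Lemma~\ref{alg}(a),
$\theta\circ\gamma\equiv\sum b(\tau)\,\theta|_{\partial\tau}$.

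The mapping $\theta\circ\gamma$ is $C$-Lipschitz and $C\eps$-close to $g$. Put
$g$ on $S^n\times\{0\}$ and $\theta\circ\gamma$ on $S^n\times\{\eps\}$. Extend,
with the Lipschitz constant $C$, to the prisms $\Delta\times[0,\eps]$ with
$\dim\Delta\leq n-1$. By Lemma~\ref{alg}(a), $g-\theta\circ\gamma$ is $\equiv$
to the sum of the resulting spheres on the boundaries of the top dimensional
prisms. Altogether, if $\eps$ is small,
\begin{equation}
\label{first}
g\equiv\sigma_1+\ldots+\sigma_I,\qquad I\leq C\eps^{-n},\qquad
\lip(\sigma_i)\leq C\eps,\qquad\sigma_i(S^n)\subset Z.
\end{equation}
These spheres are small enough, but only the sum of their currents vanishes.

\smallskip
{\em Step 2. A partition of the target.}
In this step all balls are closed balls in $Z$. The measure
$\mu=\eps^n\sum_i(\sigma_i)_\#\mathcal H^n$ has total mass at most $C$. Select
balls one after another, as long as possible. Each time take a ball of the least
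radius, possibly zero, whose part outside the balls already selected has measure
at least $\eta$. The least radius is attained by compactness, and we stop after
at most $C/\eta$ steps. Let $P$ consist of $P_0$ and of the centers of these
balls, and put $t(x)=\dist(x,P)\leq\eps$. If $\mu(B(x,r))\geq\eta$, then
$B(x,r)$ meets a selected ball, and the first one it meets has radius at most
$r$. Hence
\begin{equation}
\label{light}
\mu(B(x,r))<\eta\quad\mbox{if $r<t(x)/2$.}
\end{equation}

Take a Whitney covering of $Z\setminus P$ by balls
$B_\nu=B(x_\nu,t(x_\nu)/10)$ such that the balls $3B_\nu$ have bounded overlap.
Take a partition of unity subordinate to the balls $2B_\nu$, and cut-off
functions equal to $1$ on $2B_\nu$ and supported in $3B_\nu$, all with Lipschitz
constants $C/t(x_\nu)$. Assign each $\nu$ to a point of $P$ nearest to $x_\nu$.
By (\ref{light}), the indices assigned to one point can be divided into at most
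$C/\eta$ groups so that $\sum\mu(3B_\nu)\leq 2\eta$ in each group.

Number all the groups by $j=1,\ldots,J$. For the $j$th group let $y_j\in P$ be
its point, $V_j$ the union of its balls $3B_\nu$, $\psi_j$ the sum of its
functions from the partition of unity, and $\chi_j$ the supremum of its cut-off
functions. The number $J$ is controlled, and
\begin{equation}
\label{groups}
\mu(V_j)\leq 2\eta,\qquad\sum_j\mu(V_j)\leq C,\qquad
d(x,y_j)\leq 2t(x)\ \mbox{for $x\in V_j$.}
\end{equation}
At most $C(\eta)$ points of $P$ lie within distance $C\eps$ of $\sigma_i(S^n)$.
Consequently $\sigma_i(S^n)$ meets at most $C(\eta)$ of the sets $V_j$.

\smallskip
{\em Step 3. Cutting the currents.}
Define mappings of $Z$ into $E$ by
$$
u_j(x)=\big(x,\ t(x)(\psi_1+\ldots+\psi_j)(x)\big),
$$
$$
u_j^-=y_j+\chi_j\,(u_{j-1}-y_j),\qquad u_j^+=y_j+\chi_j\,(u_j-y_j).
$$
They are $C$-Lipschitz. Indeed, the increments of $\chi_j$ and of
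$\psi_1+\ldots+\psi_j$ between $x$ and $x'$ are at most
$Cd(x,x')/\max\{t(x),t(x')\}$, and $|u_k-y_j|\leq 2t$ on $V_j$. We have
$u_0={\rm id}$ and $u_J(x)=(x,t(x))$, and $u_j^\pm=y_j$ outside $V_j$.

Let $R$, $\beta$, $\omega$ be given by Lemma~\ref{ret} for the set $P$. Put
$$
F_{ij}^\pm=R\circ u_j^\pm\circ\sigma_i,\qquad T_{ij}=[F_{ij}^-]-[F_{ij}^+].
$$
Where $u_{j-1}\neq u_j$, we have $u_j^-=u_{j-1}$ and $u_j^+=u_j$, and elsewhere
$u_j^-=u_j^+$. Hence
$T_{ij}=[R\circ u_{j-1}\circ\sigma_i]-[R\circ u_j\circ\sigma_i]$. Moreover
$R\circ u_j^\pm$ is Lipschitz on each set $\{\omega\circ u_j^\pm\leq l\}$, so
Lemma~\ref{push} applies. Thus almost surely
\begin{equation}
\label{cut}
[\sigma_i]=\sum_{j=1}^JT_{ij}+[R\circ u_J\circ\sigma_i],
\qquad\sum_{i=1}^IT_{ij}=0.
\end{equation}

Let $\mu_{ij}=\mathcal H^n(\sigma_i^{-1}(V_j))$ and
$$
s_{ij}=\Vert\nabla F_{ij}^-\Vert_q+\Vert\nabla F_{ij}^+\Vert_q
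+\eps\mu_{ij}^{1/q},\qquad
s_{i0}=\eps\Vert\omega\circ u_J\circ\sigma_i\Vert_q\geq c\eps,
$$
$$
L_j=\Big(\eps^{n-q}\sum_{i=1}^Is_{ij}^q\Big)^{1/q},\qquad
S_i=\Big(\sum_{j=0}^Js_{ij}^q\Big)^{1/q}.
$$
Since $\Vert\nabla(u_j^\pm\circ\sigma_i)\Vert_q^q\leq C\eps^q\mu_{ij}$,
inequality (\ref{avg}) gives $(\Ex\,s_{ij}^{q_1})^{q/q_1}\leq C\eps^q\mu_{ij}$
for $j\geq 1$. By Minkowski's inequality,
$\Ex\,L_j^{q_1}\leq C\mu(V_j)^{q_1/q}$. Also $\Ex\,s_{i0}^q\leq C\eps^q$. In
view of (\ref{groups}) we can fix a realization for which (\ref{cut}) holds and
\begin{equation}
\label{small}
\sum_{j=1}^JL_j^{q_1}\leq C\eta^{q_1/q-1},\qquad
\sum_{i=1}^IS_i^q\leq C\eps^{q-n}.
\end{equation}

The distance from $y_j$ to the image of $F_{ij}^\pm$ is at most $Cs_{ij}$.
Indeed, if $\sigma_i$ takes a value outside $V_j$, the distance is zero.
Otherwise it is at most $C\eps$ and $\mu_{ij}=\mathcal H^n(S^n)$. Apply
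Proposition~\ref{rep} to $F_{ij}^-$ and $F_{ij}^+$, and put the two mappings
side by side with opposite orientations. We obtain a $Cs_{ij}$-Lipschitz sphere
$\sigma_{ij}$ that passes through $y_j$ and satisfies $[\sigma_{ij}]=T_{ij}$. If
$\sigma_i$ misses $V_j$, then $T_{ij}=0$ and we omit this sphere.

\smallskip
{\em Step 4. The polyhedral remainder.}
By Lemma~\ref{ret}(d), $\beta\circ u_J$ takes values in the $n$-skeleton of the
simplex on $P$. By Lemma~\ref{ret}(b) it equals $\delta_y$ near each $y\in P$,
and we give it this value at $y$. Its increment between $x$ and $x'$ is thus at
most $C(P)\omega(u_J(x))d(x,x')$. So $\gamma_i=\beta\circ u_J\circ\sigma_i$
belongs to $W^{1,q}$. Let $z_i$ be the simplicial $n$-cycle homologous to
$\gamma_i$ in the $n$-skeleton. Lemma~\ref{push} and (\ref{deg}) give
$$
\sum_iz_i=0,\qquad[R\circ u_J\circ\sigma_i]=\sum_\tau z_i(\tau)[\theta|_\tau].
$$
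Almost everywhere on the preimage under $\gamma_i$ of the interior of an
$n$-simplex $\tau$, Lemma~\ref{ret}(b) yields
$$
\diam\tau\leq C\,t\circ\sigma_i,\qquad
|\nabla\gamma_i|\leq C\eps\,\frac{\omega\circ u_J\circ\sigma_i}{t\circ\sigma_i}.
$$
The integral of $|\nabla\gamma_i|^n$ over this preimage is at least
$c|z_i(\tau)|$. Hence $\Vert z_i\Vert\leq Cs_{i0}^n$. The vertices of $z_i$ lie
within distance $C\eps$ of $\sigma_i(S^n)$, so there are at most $C(\eta)$ of
them. By Lemma~\ref{poly} there are chains $b_i$ on the same vertices such that
$\partial b_i=z_i$, $\Vert b_i\Vert\leq C(\eta)s_{i0}^n$ and
\begin{equation}
\label{rem}
\sum_i\Theta(b_i)\equiv 0.
\end{equation}
The current of $\Theta(b_i)$ is $[R\circ u_J\circ\sigma_i]$.

\smallskip
{\em Step 5. Regrouping.}
Use Lemma~\ref{alg}(b) to form spheres
$$
h_j\equiv\sum_i\sigma_{ij},\qquad
h_i'\equiv\sigma_i-\sum_j\sigma_{ij}-\Theta(b_i).
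$$
Their currents vanish by (\ref{cut}). By (\ref{first}) and (\ref{rem}) we have
$g\equiv\sum_jh_j+\sum_ih_i'$. All terms of $h_j$ pass through $y_j$, so
H\"older's inequality gives
$$
\lip(h_j)\leq C\Big(\sum_is_{ij}^n\Big)^{1/n}\leq CL_j.
$$
The sum defining $h_i'$ has at most $C(\eta)$ terms. They are
$C(\eta)S_i$-Lipschitz and pass within distance $C(\eta)S_i$ of a fixed point of
$\sigma_i(S^n)$. Hence $\lip(h_i')\leq C(\eta)S_i$. Since $q<q_1<n+1$, it
follows from (\ref{small}) that
$$
\sum_j\lip(h_j)^{n+1}+\sum_i\lip(h_i')^{n+1}
\leq C\eta^{(n+1)(1/q-1/q_1)}+C(\eta)\eps^{(n+1)(1-n/q)}.
$$
We fix first $\eta$ and then $\eps$ so that the right hand side is at most
$\delta$, and we apply Lemma~\ref{alg}(c). This proves Lemma~\ref{holes} and
Theorem~\ref{T3}.
\hfill $\Box$

\section{Proof of Theorem~\ref{T2}}
\label{P2}

Clearly (b) implies (c). Let $X$ be purely $(n+1)$-unrectifiable. By (\ref{pt}),
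almost all of $M$ is covered by countably many sets on which a given Sobolev
mapping $f$ is Lipschitz. So for Lipschitz $a$, $\vi$ the Jacobian of
$(a,\vi)\circ f$ vanishes a.e. If $f\in W^{1,n+1}$, this Jacobian is the
distributional exterior derivative of $f^*(a\,d\vi)$, and (a) follows. In
particular Lipschitz mappings satisfy (a). Under assumption (c), the $n\times n$
minors of $D(\vi\circ g_k)$ converge weakly in $L^{p/n}$ to those of
$D(\vi\circ f)$, while $a\circ g_k\to a\circ f$ boundedly and in measure. Hence
(c) implies (a).

It remains to prove that (a) implies (b). We may assume that $M$ is connected
and has no boundary. Indeed, we can extend $f$ to the double of $M$ by the
reflection $\iota$. Testing the extension with $\zeta$ near $\partial M$ amounts
to testing $f$ with $\zeta-\zeta\circ\iota$. This function vanishes on
$\partial M$, so it is allowed by a truncation argument.

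Choose $q<p$. Enlarging the function $w\in L^p$ in (\ref{pt}), we may assume
that it is lower semicontinuous and that (\ref{pt}) holds for all $x\neq y$. For
large $\lambda$ put
$$
h=\M(w^q),\qquad\Omega=\{\M h>\lambda^q\}.
$$
Then $w^q\leq h\leq\M h$ everywhere, so $f$ is $2\lambda$-Lipschitz on the
closed set $M\setminus\Omega$. By the maximal theorem
$\lambda^p|\Omega|\to 0$ as $\lambda\to\infty$. We will construct a
$C\lambda$-Lipschitz mapping $g:M\to X$ equal to $f$ outside $\Omega$. This
gives (b), because for every embedding
$$
\Vert f-g\Vert_{1,p}^p\leq C\int_\Omega(w^p+\lambda^p)\to 0.
$$

\smallskip
{\em Step 1. A good skeleton.}
Take a Whitney triangulation of $\Omega$, obtained by subdividing the dyadic
Whitney cubes in a fixed bi-Lipschitz cubulation of $M$. Each $(n+1)$-simplex
$W$ is uniformly bi-Lipschitz to a regular simplex whose side $r_W$ is
comparable to $\dist(W,M\setminus\Omega)$, and each vertex belongs to at most
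$C$ simplices. For a vertex $v$ let $\phi_v$ be its barycentric coordinate and
$r_v=\dist(v,M\setminus\Omega)$. Embed $M$ into some $\R^\nu$, let $\Pi$ be the
nearest point projection, and put
$$
A(x)=\Pi\Big(x+\sum_v\phi_v(x)r_v\xi_v\Big),\qquad x\in\Omega,
$$
where the $\xi_v$ are independent and uniformly distributed in a small ball
$B(0,c)\subset\R^\nu$. For large $\lambda$ all simplices are small, and $A$ is
uniformly bi-Lipschitz on each of them.

For $x\in W$ one of the numbers $\phi_v(x)$ is at least $1/(n+2)$. Hence the law
of $A(x)$ has density at most $Cr_W^{-n-1}$. It is supported in a ball
$B(x,Cr_W)$ that meets $M\setminus\Omega$, so $\Ex\,h(A(x))\leq C\lambda^q$. We
claim that the $\xi_v$ can be fixed so that
\begin{equation}
\label{skel}
\avint_\Delta h\circ A\leq C\lambda^q
\quad\mbox{for all simplices $\Delta$ of dimension $0,1,\ldots,n$.}
\end{equation}
Choose the $\xi_v$ one at a time. Each of them affects at most $C$ of the
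averages. By Chebyshev's inequality it can be chosen so that the conditional
expectations of these averages grow at most by a fixed factor. Each average is
affected at most $n+1$ times, and the claim follows.

By (\ref{pt}) and (\ref{skel}), $f\circ A$ belongs to $W^{1,q}$ on every such
$\Delta$. By (\ref{pt}) again, its continuous representative on $\Delta$ equals
$f\circ A$ at all points where $w\circ A<\infty$. Thus the representatives fit
together to form a continuous mapping $f_1$ on the $n$-skeleton, and the average
of $|\nabla f_1|^q$ over each $\Delta$ is at most $C\lambda^q$.

\smallskip
{\em Step 2. We have $[f_1|_{\partial W}]=0$ for every $W$.}
Identify $W$ with a Euclidean simplex centered at the origin. Fix Lipschitz $a$
and $\vi$, with $a$ bounded, and let $F=(a,\vi)\circ f\circ A$. Condition (a) is
preserved by a bi-Lipschitz change of variables. Testing it with functions that
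are constant on the surfaces $\partial(tW)$, we see that
\begin{equation}
\label{slice}
\int_{\partial(tW)}F_0\,dF_1\wedge\ldots\wedge dF_n=0
\end{equation}
for a.e.\ $t\in(0,1)$. By Fubini's theorem and the definition of $h$, for small
$\delta>0$,
$$
\frac{1}{\delta}\int_{1-\delta}^1\int_{\partial(tW)}(w\circ A)^q\,dt
\leq C\int_{\partial W}h\circ A<\infty.
$$
So there are $t_k\to 1$ which satisfy (\ref{slice}) and for which the functions
$w(A(t_k\,\cdot))$ are bounded in $L^q(\partial W)$. By (\ref{pt}) the mappings
$F(t_k\,\cdot)$ are bounded in $W^{1,q}(\partial W)$ and converge to
$F|_{\partial W}$ in $L^q$. Since $q>n$, they converge uniformly and their
Jacobians converge weakly. Hence (\ref{slice}) holds for $t=1$.

\smallskip
{\em Step 3. The extension.}
On the $n$-skeleton put $g_0=\theta(\sum_v\phi_v\delta_{f_1(v)})$. This mapping
is $C\lambda$-Lipschitz on each simplex. We construct a homotopy $H$ between
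$g_0$ and $f_1$ on the $(n-1)$-skeleton. It is constant on the vertices, and we
extend it over the prisms $\Delta\times[0,1]$ by induction on the dimension,
using Corollary~\ref{comp}.

For an oriented $n$-simplex $\Delta\subset W$, the mappings $f_1$, $g_0$ and $H$
define a $W^{1,q}$ mapping $F_\Delta$ on $\partial(\Delta\times[0,1])$. After
this boundary is identified with $S^n$, we have
$\Vert\nabla F_\Delta\Vert_q\leq C\lambda r_W$. Precompose $g_0|_\Delta$ with a
$C$-Lipschitz mapping of $\Delta$ into itself that fixes the boundary and
collapses a ball of radius $cr_W$ to a point. In this ball insert a rescaled
copy of the mapping that Proposition~\ref{rep} assigns to $F_\Delta$ and to the
value of $g_0$ at that point. We obtain a mapping $g$ on the $n$-skeleton which
is $C\lambda$-Lipschitz on each simplex, equals $g_0$ on the $(n-1)$-skeleton,
and satisfies $[g|_\Delta]=[g_0|_\Delta]+[F_\Delta]$.

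When we sum over the faces of $W$, the contributions of $g_0$ and of $H$ cancel.
Hence
$$
[g|_{\partial W}]=[f_1|_{\partial W}]=0.
$$
By Theorem~\ref{T3}, $g$ has a $C\lambda$-Lipschitz extension to every $W$. Put
$g=f$ outside $\Omega$. At a vertex $v$ we have $g(v)=f(A(v))$ and
$w(A(v))\leq C\lambda$. So (\ref{pt}) gives $d(g(x),g(x'))\leq C\lambda|x-x'|$
whenever $x\in\Omega$ and $x'\notin\Omega$. Since $g$ is $C\lambda$-Lipschitz on
each simplex and on $M\setminus\Omega$, it is $C\lambda$-Lipschitz on $M$.
\hfill $\Box$

\section{Proof of the main Theorem~\ref{T1}}
\label{P1}

Since $\Heis^n$ is admissible and purely $(n+1)$-unrectifiable, the case
$p\geq n+1$ follows from Theorem~\ref{T2}. Let now $1\leq p<n+1$ and
$m=\dim M\geq n+1$. We write $\Heis^n=\R^n\times\R^n\times\R$ with the group law
$$
(x,y,t)*(x',y',t')=\big(x+x',\,y+y',\,t+t'+2(y\cdot x'-x\cdot y')\big),
$$
and we put $\pi(x,y,t)=(x,y)$. The metric is left invariant, and the distance
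from $(x,y,t)$ to the origin is comparable to $|x|+|y|+|t|^{1/2}$.

Our example parametrizes a Cantor family of horizontal $n$-planes. Let
$K\subset[0,1]$ be a nowhere dense compact set of positive measure and let
$$
\gamma(s)=\int_0^s\dist(\tau,K)\,d\tau.
$$
This function is strictly increasing, and
$|\gamma(s)-\gamma(s')|\leq|s-s'|^2$ for $s,s'\in K$. On the set
$Q=[0,1]^n\times K\times[0,1]^{m-n-1}$ define
$$
f(x,s,z)=(0,\gamma(s)e_1,0)*(x,0,0)=(x,\,\gamma(s)e_1,\,2\gamma(s)x_1).
$$
The mapping $f$ is Lipschitz in $x$ by left invariance. With
$\delta=\gamma(s)-\gamma(s')$ we have
$$
f(x,s',z)^{-1}*f(x,s,z)=(0,\,\delta e_1,\,4\delta x_1),
$$
and the distance of this point to the origin is at most
$C|\delta|^{1/2}\leq C|s-s'|$. So $f$ is Lipschitz on $Q$.

Regard $Q$ as a subset of a coordinate ball in $M$. Extend $f$ to a Lipschitz
mapping of $M$ into $E$ and compose with $R$. By Corollary~\ref{comp}, applied
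with $q>p$, we obtain an extension $f\in W^{1,p}(M,\Heis^n)$. Such extensions
were first constructed by Zimmerman \cite{Zi}.

\begin{lemma}
\label{nolusin}
If $g\in\lip(M,\Heis^n)$, then $\pi\circ g\neq\pi\circ f$ almost everywhere on
$Q$.
\end{lemma}
{\em Proof.}
By Fubini's theorem we may assume that $m=n+1$. Let $G=(G',G_{n+1})$ consist of
the coordinates $x$ and $y_1$ of $g$. This is a Lipschitz mapping into
$\R^{n+1}$, and $\det DG=0$ a.e.\ by pure unrectifiability. Suppose that
$$
G(x,s)=(x,\gamma(s))
$$
on a set $A\subset Q$ of positive measure. Let $D\times J\subset\R^n\times\R$ be
a cube of side $r\to 0$ centered at a density point of $A$. Since $G$ is
Lipschitz, $G'(x,s)=x+o(r)$ uniformly on this cube. By Fubini's theorem there
are $s<s'$ in $J$ such that $A$ covers both $D\times\{s\}$ and $D\times\{s'\}$
up to sets of $n$-dimensional measure $o(r^n)$.

Take smooth functions $\zeta:\R^n\to[0,1]$ and $\vartheta:\R\to[0,1]$ such that
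$\zeta$ is supported in $\frac12D$, $\int\zeta\geq cr^n$,
$\vartheta(\gamma(s))=1$ and $\vartheta(\gamma(s'))=0$. This is possible because
$\gamma(s)\neq\gamma(s')$. Let
$$
\alpha=\zeta(x)\vartheta(y_1)\,dx_1\wedge\ldots\wedge dx_n.
$$
Then $G^*d\alpha=0$ a.e., and $G^*\alpha=0$ near $\partial D\times J$ if $r$ is
small. Stokes' theorem gives
$$
\int_{D\times\{s\}}G^*\alpha=\int_{D\times\{s'\}}G^*\alpha.
$$
Both integrands are bounded by $\lip(G)^n$. Hence the left hand side equals
$\int\zeta+o(r^n)$ and the right hand side is $o(r^n)$, which is a
contradiction.
\hfill $\Box$

\medskip

Suppose that Lipschitz mappings $g_k$ converge to $f$ in
$W^{1,p}_\kappa(M,\Heis^n)$. According to \cite[Theorem~1.7]{DHLT}, which is the
counterpart for $\Heis^n$ of the key estimate in \cite{H11}, convergence in this
space implies, in every coordinate ball,
$$
\int_{\{\pi\circ g_k\neq\pi\circ f\}}|\nabla f|^p\to 0.
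$$
By Lemma~\ref{nolusin}, in the coordinate ball that contains $Q$ each of these
integrals is at least $\int_Q|\nabla f|^p>0$. Hence $f$ is not a limit of
Lipschitz mappings, and Theorem~\ref{T1} is proved.
\hfill $\Box$

\end{document}
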